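\documentclass[leqno,12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{introA}{Theorem \ref{thm:mumford}}
\newtheorem*{introB}{Theorem \ref{thm:quadratic}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\M}{\overline{\mathcal{M}}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Sh}{\mathsf{S}}
\newcommand{\hL}{\hat{\Lambda}}
\newcommand{\ps}{\mathrm{ps}}
\DeclareMathOperator{\ch}{ch}

\title{A Short Proof of the Pseudostable Mumford Relation}
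\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cavalieri and Williams computed the pullback of $c(\E\oplus\E^\vee)$ from the moduli space of pseudostable curves to the moduli space of stable curves, and compared the quadratic Hodge integrals of the two spaces. We obtain both results from a single identity, proved by applying the projection formula twice. The geometric input is that a cusp adds a tangent line to the Hodge bundle. No boundary strata need to be intersected.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of results}

We give a short proof of the theorems of Cavalieri and Williams \cite{CW} on products of two pseudostable $\lambda$ classes. Only the notation needed for the statements appears here; the rest is in Section \ref{sec:background}.

Let $\T:\M_{g,n}\to\M^{\ps}_{g,n}$ be the morphism that replaces elliptic tails by cusps, and let
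\[
\G^k:\M_{g-k,n+k}\times\M_{1,1}^{\times k}\longrightarrow\M_{g,n}
\]
attach elliptic tails at the last $k$ marked points. The $j$-th new node carries two cotangent classes: $\psi_{\star_j}$ on the side of genus $g-k$, and $\psi_{\bullet_j}$ on the tail. Put $\Lambda_g(u)=\sum_{i=0}^g u^i\lambda_i$ and $\hL_g(u)=\sum_{i=0}^g u^i\,\T^*\lambda_i$.

The main theorem is the pseudostable form of Mumford's relation.

\begin{introA}[{\cite[Theorem 3.1]{CW}}]
If $(g,n)$ are pseudostable indices, then
\[
\hL_g(1)\hL_g(-1)=\sum_{k=0}^g\frac1{k!}\,\G^k_*\Bigg(\prod_{j=1}^k(\psi_{\star_j}-\psi_{\bullet_j})\Bigg).
\]
\end{introA}

We prove it as the case $(u,v)=(1,-1)$ of the identity
\begin{equation}\label{eq:main}
\hL_g(u)\hL_g(v)=\sum_{k=0}^g\frac1{k!}\,\G^k_*\Bigg(\Lambda_{g-k}(u)\Lambda_{g-k}(v)\prod_{j=1}^k\big(u+v+uv(\psi_{\bullet_j}-\psi_{\star_j})\big)\Bigg).
\end{equation}
When \eqref{eq:main} is integrated, each tail contributes $uv/24$, and the second theorem follows.

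\begin{introB}[{\cite[Theorem 4.2]{CW}}]
If $(g,n)$ are pseudostable indices, $0\le i,j\le g$, and $F$ is a polynomial in $\psi_1,\dots,\psi_n$, then
\[
\int_{\M^{\ps}_{g,n}}\lambda_i\lambda_jF=\sum_{k=0}^{\min\{i,j\}}\frac1{24^kk!}\int_{\M_{g-k,n+k}}\lambda_{i-k}\lambda_{j-k}F.
\]
\end{introB}

Corollary \ref{cor:generating} restates this in terms of generating functions, and Proposition \ref{prop:higher} extends it to any number of $\lambda$ classes.

\subsection{Context and motivation}

Pseudostable curves were introduced by Schubert \cite{Schubert}, and Hassett and Hyeon \cite{HH} placed their moduli space in the log minimal model program. Cavalieri, Gallegos, Ross, Van Over and Wise \cite{PSHI} began the study of its Hodge integrals. They wrote $\T^*\lambda_i$ as a sum over strata of curves with elliptic tails (Theorem \ref{thm:pullback} below), and showed that Mumford's relation \cite{Mumford} fails for pseudostable curves.

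The proofs in \cite{CW} insert this sum for both factors of a product and multiply the strata in the algebra of decorated graphs \cite{GP,Yang}. This produces excess classes and automorphism factors. For Theorem \ref{thm:mumford}, the terms are then sorted into three families and summed by induction on the genus. Theorem \ref{thm:quadratic} requires a separate count of graph structures and an alternating factorial identity.

We start from the same formula of \cite{PSHI}, but expand only one factor at a time. The other factor remains the Chern polynomial of a vector bundle, so the projection formula applies as soon as we know how that bundle restricts to the strata. For the stable Hodge bundle, a tail contributes the familiar factor $1+u\psi_\bullet$. For the pseudostable one, the tail has become a cusp, and it contributes $1-u\psi_\star$ (Lemma \ref{lem:cusp}). This observation replaces the graph algebra, the induction and the counting.

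The ingredients have precedents. Lemma \ref{lem:cusp} rests on the classical normalization sequence of a cusp, in the version for families given by the pinching construction of Di Lorenzo, Pernice and Vistoli \cite[Section 2]{DPV}. The operators $\Sh_w$ that we use as shorthand are modeled on translations of cohomological field theories \cite{PPZ}. Williams's dissertation \cite{Williams} also treats certain families of cubic and higher degree integrals, and Proposition \ref{prop:higher} may overlap with those results.

\subsection{Structure of the paper}

Section \ref{sec:background} lists the facts that we quote. Section \ref{sec:mumford} proves \eqref{eq:main} and the main theorem, and Section \ref{sec:quadratic} passes to integrals. The published proof of Theorem \ref{thm:pullback} itself multiplies strata. Appendix \ref{app}, which is not needed elsewhere, shows that Lemma \ref{lem:cusp} removes that step too.

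\section{Background}\label{sec:background}

We work over $\mathbb{C}$, and Chow rings have rational coefficients.

\subsection{Stable and pseudostable curves}

An \emph{elliptic tail} of a pointed curve is a connected unmarked subcurve of arithmetic genus one that meets the rest of the curve in a single node. A connected reduced projective curve $C$ with distinct smooth marked points $q_1,\dots,q_n$ is \emph{pseudostable} if its singularities are nodes or cusps, $\omega_C(\sum q_i)$ is ample, and it has no elliptic tail.

We call $(g,n)$ \emph{pseudostable indices} if $g+n>2$. This condition passes from $(g,n)$ to $(g-k,n+k)$. For such indices, $\M^{\ps}_{g,n}$ is a smooth proper Deligne--Mumford stack, and there is a birational morphism $\T:\M_{g,n}\to\M^{\ps}_{g,n}$. On points, $\T$ deletes every elliptic tail and makes its point of attachment a cusp. See \cite{HH,CTV} and \cite[Section 2.1]{PSHI}.

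\subsection{Tautological classes}

A family $\pi:X\to B$ of stable or pseudostable curves has a Hodge bundle $\E_X=\pi_*\omega_\pi=(R^1\pi_*\OO_X)^\vee$, and cotangent lines $\LL_i$ at its marked points. These commute with base change. On either moduli space, $\lambda_i=c_i(\E)$ and $\psi_i=c_1(\LL_i)$. Gluing and contracting tails do not alter a curve near its marked points, so both $\G^k$ and $\T$ pull $\psi_i$ back to $\psi_i$.

Let $p_0,\dots,p_k$ be the projections of $\M_{g-k,n+k}\times\M_{1,1}^{\times k}$ to its factors. Then $\psi_{\star_j}=p_0^*\psi_{n+j}$ and $\psi_{\bullet_j}=p_j^*\psi_1$. We omit $p_0^*$ from the notation, and $\G^0$ is the identity.

On $\M_{1,1}$ one has $\lambda_1=\psi_1$, of degree $1/24$. The Hodge bundle splits as a direct sum at a separating node, so
\begin{equation}\label{eq:split}
(\G^k)^*\Lambda_g(u)=\Lambda_{g-k}(u)\prod_{j=1}^k(1+u\psi_{\bullet_j}).
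\end{equation}
Mumford's relation for stable curves \cite{Mumford} is
\begin{equation}\label{eq:classical}
\Lambda_g(1)\Lambda_g(-1)=1.
\end{equation}
The last input, which is also the starting point of \cite{CW}, concerns a single $\lambda$ class.

\begin{theorem}[{\cite[Theorem 2.4]{PSHI}}]\label{thm:pullback}
If $(g,n)$ are pseudostable indices, then
\[
\hL_g(u)=\sum_{k=0}^g\frac{u^k}{k!}\,\G^k_*\big(\Lambda_{g-k}(u)\big).
\]
\end{theorem}

\section{The pseudostable Mumford relation}\label{sec:mumford}

\begin{theorem}\label{thm:mumford}
If $(g,n)$ are pseudostable indices, then \eqref{eq:main} holds in $A^*(\M_{g,n})[u,v]$. In particular,
\[
\hL_g(1)\hL_g(-1)=\sum_{k=0}^g\frac1{k!}\,\G^k_*\Bigg(\prod_{j=1}^k(\psi_{\star_j}-\psi_{\bullet_j})\Bigg).
\]
\end{theorem}

The proof relies on the following counterpart of \eqref{eq:split}.

\begin{lemma}\label{lem:cusp}
If $(g,n)$ are pseudostable indices and $0\le k\le g$, then
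\[
(\G^k)^*\hL_g(u)=\hL_{g-k}(u)\prod_{j=1}^k(1-u\psi_{\star_j}).
\]
\end{lemma}

\begin{proof}
Let $B$ be the domain of $\G^k$, and let $\pi:X\to B$ be the pseudostable family of genus $g-k$ classified by $\T\circ p_0$. Pinch its last $k$ sections to cusps \cite[Section 2]{DPV}. The resulting flat family $Y\to B$ has the same underlying space as $X$, and its functions are those whose relative differential vanishes along these sections:
\[
0\longrightarrow\OO_Y\longrightarrow\OO_X\xrightarrow{\ d\ }\bigoplus_{j=1}^k(q_{n+j})_*\LL_{n+j}\longrightarrow0.
\]
Since $\pi_*\OO_Y=\pi_*\OO_X=\OO_B$, pushing forward to $B$ gives the exact sequence
\[
0\longrightarrow\bigoplus_{j=1}^k\LL_{n+j}\longrightarrow\E_Y^\vee\longrightarrow\E_X^\vee\longrightarrow0.
\]
So the right side of the lemma is the Chern polynomial of $\E_Y$.

The left side is the Chern polynomial of $\E_{Y'}$, where $Y'$ is the family classified by $\T\circ\G^k$. The elliptic tails of a glued curve $C_0\cup E_1\cup\dots\cup E_k$ are the $E_j$ and the elliptic tails of the pointed curve $C_0$: a component of $C_0$ that meets some $E_j$ could be a tail only if $(g,n)=(2,0)$. Hence $Y$ and $Y'$ have isomorphic $n$-pointed fibers, and $\operatorname{Isom}_B(Y,Y')\to B$ is surjective. It is also finite, because $\M^{\ps}_{g,n}$ is a separated Deligne--Mumford stack. Thus $\E_Y$ and $\E_{Y'}$ become isomorphic on an integral finite cover of $B$. Pushing forward from the cover and dividing by its degree shows that they have the same Chern classes.
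\end{proof}

The mechanism of the proof is already visible in genus one.

\begin{example}
For $g=1$, put $\hat\lambda_1=\T^*\lambda_1$, so that $\hat\lambda_1-\lambda_1=\G^1_*(1)$. Under $\G^1$, the class $\hat\lambda_1$ pulls back to $-\psi_{\star_1}$ and $\lambda_1$ pulls back to $\psi_{\bullet_1}$. Therefore
\[
\hat\lambda_1^2-\hat\lambda_1\lambda_1=-\G^1_*(\psi_{\star_1}),\qquad \hat\lambda_1\lambda_1-\lambda_1^2=\G^1_*(\psi_{\bullet_1}).
\]
Adding these and using $\lambda_1^2=0$ gives $1-\hat\lambda_1^2=1+\G^1_*(\psi_{\star_1}-\psi_{\bullet_1})$.
\end{example}

\begin{proof}[Proof of Theorem \ref{thm:mumford}]
Let $\alpha=(\alpha_{g,n})$ be a collection of classes on the spaces $\M_{g,n}$ with $g+n>2$, each invariant under permutations of the marked points. Examples are $\Lambda(u)=(\Lambda_g(u))$, $\hL(u)=(\hL_g(u))$, and their products. For a polynomial $w$ in two symbols $\psi_\star,\psi_\bullet$, write $w_j=w(\psi_{\star_j},\psi_{\bullet_j})$, and define another such collection by
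\[
(\Sh_w\alpha)_{g,n}=\sum_{k=0}^g\frac1{k!}\,\G^k_*\big(\alpha_{g-k,n+k}\,w_1\cdots w_k\big).
\]
Attaching $s$ tails and then $r$ more is the same as attaching $r+s$ tails, so
\[
(\Sh_w\Sh_{w'}\alpha)_{g,n}=\sum_{k=0}^g\ \sum_{r+s=k}\frac1{r!\,s!}\,\G^k_*\big(\alpha_{g-k,n+k}\,w_1\cdots w_r\,w'_{r+1}\cdots w'_k\big).
\]
Renumbering the tails does not change these pushforwards, and the binomial theorem gives
\begin{equation}\label{eq:add}
\Sh_w\Sh_{w'}=\Sh_{w+w'}.
\end{equation}
By the projection formula, Lemma \ref{lem:cusp} and \eqref{eq:split} give
\begin{equation}\label{eq:move}
\hL(u)\cdot\Sh_w\alpha=\Sh_{(1-u\psi_\star)w}\big(\hL(u)\alpha\big),\qquad
\Lambda(v)\cdot\Sh_w\alpha=\Sh_{(1+v\psi_\bullet)w}\big(\Lambda(v)\alpha\big).
\end{equation}

Theorem \ref{thm:pullback} says that $\hL(u)=\Sh_u\Lambda(u)$. We apply it to one factor at a time:
\begin{align*}
\hL(u)\hL(v)&=\hL(u)\cdot\Sh_v\Lambda(v)=\Sh_{v-uv\psi_\star}\big(\hL(u)\Lambda(v)\big),\\
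\hL(u)\Lambda(v)&=\Lambda(v)\cdot\Sh_u\Lambda(u)=\Sh_{u+uv\psi_\bullet}\big(\Lambda(u)\Lambda(v)\big).
\end{align*}
Substituting the second line into the first and using \eqref{eq:add}, we find
\[
\hL(u)\hL(v)=\Sh_{u+v+uv(\psi_\bullet-\psi_\star)}\big(\Lambda(u)\Lambda(v)\big),
\]
which is \eqref{eq:main}. At $(u,v)=(1,-1)$ the right side is $\Sh_{\psi_\star-\psi_\bullet}(1)$, by \eqref{eq:classical}.
\end{proof}

\section{Quadratic Hodge integrals}\label{sec:quadratic}

We now integrate \eqref{eq:main}.

\begin{theorem}\label{thm:quadratic}
If $(g,n)$ are pseudostable indices, $0\le i,j\le g$, and $F$ is a polynomial in $\psi_1,\dots,\psi_n$, then
\[
\int_{\M^{\ps}_{g,n}}\lambda_i\lambda_jF=\sum_{k=0}^{\min\{i,j\}}\frac1{24^kk!}\int_{\M_{g-k,n+k}}\lambda_{i-k}\lambda_{j-k}F.
\]
\end{theorem}

\begin{proof}
Since $\T$ is birational, the left side is the coefficient of $u^iv^j$ in $\int_{\M_{g,n}}\hL_g(u)\hL_g(v)F$. Integrating $u+v+uv(\psi_\bullet-\psi_\star)$ along its copy of $\M_{1,1}$ gives $uv/24$. So \eqref{eq:main} yields
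\[
\int_{\M_{g,n}}\hL_g(u)\hL_g(v)F=\sum_{k=0}^g\frac{(uv)^k}{24^kk!}\int_{\M_{g-k,n+k}}\Lambda_{g-k}(u)\Lambda_{g-k}(v)F,
\]
and we take the coefficient of $u^iv^j$.
\end{proof}

Following \cite{CW}, set
\[
\F^{\ps}=\sum_{i,j,g,n\ge0}x^iy^jz^g\int_{\M^{\ps}_{g,n}}\frac{\lambda_{g-i}\lambda_{g-j}}{\prod_{m=1}^n(1-t_m\psi_m)},
\]
and let $\F$ be the same series for $\M_{g,n}$. Indices with no moduli space contribute zero. Call a monomial \emph{admissible} if it can be written as $x^iy^jz^gt_1^{\mu_1}\cdots t_n^{\mu_n}$ with $(g,n)$ pseudostable indices, $\mu_m\ge0$, and $\sum\mu_m=g+n+i+j-3$. For dimension reasons, only admissible monomials occur in $\F^{\ps}$.

\begin{corollary}[{cf.\ \cite[Theorem 4.3]{CW}}]\label{cor:generating}
Every admissible monomial has the same coefficient in $\F^{\ps}$ and in $e^{z/24}\F$.
\end{corollary}

\begin{proof}
Write the monomial as above and put $F=\prod\psi_m^{\mu_m}$. Its coefficient in $\F^{\ps}$ is $\int_{\M^{\ps}_{g,n}}\lambda_{g-i}\lambda_{g-j}F$. By dimension, the coefficient of $x^iy^jz^{g-k}t^\mu$ in $\F$ is $\int_{\M_{g-k,n+k}}\lambda_{g-k-i}\lambda_{g-k-j}F$. All of these vanish if $\max\{i,j\}>g$. Otherwise, apply Theorem \ref{thm:quadratic} to $\lambda_{g-i}\lambda_{g-j}$.
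\end{proof}

\begin{remark}
The corollary is the sense in which the equation $\F^{\ps}=e^{z/24}\F$ of \cite{CW} should be read, since the right side also contains inadmissible monomials. For example, $\F=1$ at $x=y=t_m=0$, so $z^4$ occurs in $e^{z/24}\F$. It cannot occur in $\F^{\ps}$, where it would require $n=-1$.
\end{remark}

\subsection{An application}

The same argument handles any number of factors. Let $e_r$ be the $r$-th elementary symmetric polynomial in $u_1,\dots,u_m$.

\begin{proposition}\label{prop:higher}
Let $(g,n)$ and $F$ be as in Theorem \ref{thm:quadratic}, and put $Q(t)=\sum_{r=2}^m(-t)^{r-2}e_r$. Then
\[
\int_{\M^{\ps}_{g,n}}F\prod_{a=1}^m\Lambda_g(u_a)=\sum_{k=0}^g\frac1{24^kk!}\int_{\M_{g-k,n+k}}F\prod_{a=1}^m\Lambda_{g-k}(u_a)\prod_{j=1}^kQ(\psi_{n+j}).
\]
\end{proposition}

\begin{proof}
Let $P_a=\prod_{b\le a}\Lambda(u_b)\prod_{b>a}\hL(u_b)$. Theorem \ref{thm:pullback} and \eqref{eq:move} give $P_{a-1}=\Sh_{w^{(a)}}P_a$, where
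\[
w^{(a)}=u_a\prod_{b<a}(1+u_b\psi_\bullet)\prod_{b>a}(1-u_b\psi_\star).
\]
By \eqref{eq:add}, $P_0=\Sh_wP_m$ with $w=\sum_aw^{(a)}$. Since $u_a(\psi_\bullet+\psi_\star)=(1+u_a\psi_\bullet)-(1-u_a\psi_\star)$, this sum telescopes to the polynomial
\[
w=\frac{\prod_a(1+u_a\psi_\bullet)-\prod_a(1-u_a\psi_\star)}{\psi_\bullet+\psi_\star}
=\sum_{r=1}^me_r\sum_{p+q=r-1}\psi_\bullet^{\,p}(-\psi_\star)^q.
\]
Its integral along $\M_{1,1}$ is $Q(\psi_\star)/24$, and we conclude as in Theorem \ref{thm:quadratic}.
\end{proof}

\appendix

\section{The pullback of a single $\lambda$ class}\label{app}

We rederive Theorem \ref{thm:pullback} without multiplying strata. There is no circularity, as Lemma \ref{lem:cusp} did not use that theorem. For $g\ge1$, write $\G=\G^1$ and drop the index of the tail. As in \cite[Sections 2.3 and 2.4]{PSHI}, we begin with the exact sequence
\[
0\longrightarrow\T^*\E^\vee\longrightarrow\E^\vee\longrightarrow\G_*(p_1^*\E^\vee)\longrightarrow0,
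\]
obtained there from the Leray spectral sequence of the contraction, and apply Grothendieck--Riemann--Roch. The normal bundle of $\G$ has first Chern class $-\psi_\star-\psi_\bullet$, so
\[
\ch(\E^\vee)-\ch(\T^*\E^\vee)=\G_*\left(\frac{e^{\psi_\star}-e^{-\psi_\bullet}}{\psi_\star+\psi_\bullet}\right)
=\sum_{m\ge1}\frac1{m!}\,\G_*\Bigg(\sum_{p+q=m-1}\psi_\star^{\,p}(-\psi_\bullet)^q\Bigg).
\]

Now put $R_g(u)=\hL_g(u)/\Lambda_g(u)$. The Chern polynomial of a bundle $V$ has logarithmic derivative $-\sum_{m\ge1}m!\,\ch_m(V^\vee)u^{m-1}$. Hence
\[
\frac{R_g'(u)}{R_g(u)}=\G_*\left(\frac1{(1-u\psi_\star)(1+u\psi_\bullet)}\right).
\]
By Lemma \ref{lem:cusp} and \eqref{eq:split}, $\G^*R_g=R_{g-1}\cdot(1-u\psi_\star)/(1+u\psi_\bullet)$. The projection formula then gives
\[
R_g'(u)=\G_*\left(\frac{R_{g-1}(u)}{(1+u\psi_\bullet)^2}\right),\qquad R_g(0)=1,\qquad R_0(u)=1.
\]
These equations determine every $R_g$. By the Leibniz rule and the symmetry of the tails, their solution is
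\[
R_g(u)=\sum_{k=0}^g\frac1{k!}\,\G^k_*\Bigg(\prod_{j=1}^k\frac{u}{1+u\psi_{\bullet_j}}\Bigg).
\]
Multiplying by $\Lambda_g(u)$ clears the denominators, by \eqref{eq:split}, and gives Theorem \ref{thm:pullback}.

\end{document}
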